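\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\title{Classification of first-order Lax representations of the hyper-CR equation and of the associated hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify locally the Lax representations in vector fields of the hyper-CR equation and its hierarchy, with any finite number of auxiliary variables and any order in the unknown function. The nontrivial ones correspond one-to-one to actions, with a marked invariant function, of an explicit Lie algebra of formal vector fields. We deduce that every nontrivial nonlinear scalar Lax representation of first order is contact equivalent to a quasilinear one near a generic point.
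\end{abstract}

\section{Introduction}

This paper determines the first-order Lax representations of the hyper-CR equation for Einstein--Weyl structures \cite{Mik,Pav,Dun}
\begin{equation}\label{eq}
u_{yy}=u_{tx}+u_y u_{xx}-u_x u_{xy}
\end{equation}
and of its hierarchy. The classical one is
\begin{equation}\label{classical}
w_t=(\la^2-\la u_x-u_y)\,w_x,\qquad w_y=(\la-u_x)\,w_x .
\end{equation}
Morozov \cite{M19} obtained \eqref{classical} from an exotic 2-cocycle of the symmetry algebra. In \cite{M20} he examined a two-parameter ansatz suggested by the same cocycle and found the nonlinear Lax representation
\begin{equation}\label{morozov}
\left\{\begin{array}{l}
v_t=\left(s^2-su_x-u_y+\mathrm e^{-v_s}(2s-u_x)+\mathrm e^{-2v_s}\right)v_x,\\
v_y=\left(s-u_x+\mathrm e^{-v_s}\right)v_x,
\end{array}\right.
\end{equation}
together with its version for the hierarchy. Other known variants of \eqref{classical} include a quasilinear form \cite{PCC}, a deformation by a term of order zero \cite{Bog}, and coverings by the Taylor coefficients of $w$ \cite{BKMV}.

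The closest classification result is due to Calderbank and Kruglikov \cite{CK}. They prove that a Lax pair in vector fields with \emph{one-dimensional} fibre is characteristic, and that a nondegenerate one is the standard pair of an Einstein--Weyl structure. They also note that the number of inequivalent coverings of a given equation is an open question. Their theorem does not apply to \eqref{morozov}, whose characteristic vector fields have a four-dimensional fibre. For equations in two independent variables, coverings with arbitrary fibres are described by actions of Lie algebras \cite{WE,Igo}. We obtain a description of this kind for \eqref{eq} and its hierarchy.

Section \ref{s2} states the classification, Theorem \ref{t1}. It needs no ansatz, no nondegeneracy condition, and no bound on the order or on the fibre dimension. The proof is completed in section \ref{s3} and the Appendix. In section \ref{s4} we apply it to nonlinear scalar systems and prove that their nonlinearity in the derivatives of $v$ can always be removed (Theorem \ref{t2}). In particular, \eqref{morozov} is the classical system in other contact coordinates. We then exhibit Lax representations with one auxiliary variable that are not equivalent to \eqref{classical}, among them a family with two non-removable parameters.

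Three ideas are borrowed. The symbol argument for the characteristic property extends that of \cite{CK}. Recovering first integrals from an invariant module of 1-forms is a device of control theory \cite{AMP}. The proof of Theorem \ref{t2} adapts Vergne's construction of polarizations \cite{Ver}.

Our terminology is that of \cite{KV}. All statements are local, and all functions are smooth and depend on finitely many coordinates. As in \cite{M20}, Lax representations are solved for the derivatives in $y$, $t$ and the higher times. This leaves out the point $\la=\infty$, where the `negative' covering of \cite{BKMV} lives.

\section{The normal form}\label{s2}

Fix $r\ge2$, let $u$ depend on $x_0,\dots,x_r$, and write $u_i$, $u_{ij},\dots$ for its derivatives. Put $a_0=1$, $a_{i+1}(\la)=\la a_i(\la)-u_i$, and
\[
L_i=D_i-a_iD_0,\qquad K_i=L_{i+1}-\la L_i=D_{i+1}-\la D_i+u_iD_0,
\]
where $D_i$ are the total derivatives. Then $[K_i,K_j]=G_{ij}D_0$, and the hierarchy is
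\begin{equation}\label{hier}
G_{ij}:=u_{i+1,j}-u_{i,j+1}+u_iu_{0j}-u_ju_{0i}=0,\qquad 0\le i<j<r.
\end{equation}
It is the compatibility condition of $w_{x_i}=a_iw_{x_0}$, $1\le i\le r$. For $r=2$ and $(x_0,x_1,x_2)=(x,y,t)$ we recover \eqref{eq} and \eqref{classical}. Let $\E$ be the infinite prolongation of \eqref{hier}, and denote its points by $[u]$.

A \emph{Lax system} is a set of commuting vector fields
\begin{equation}\label{lax}
X_i=D_i-A_iD_0+\sum_{a=1}^m C_i^a\,\p_{z^a},\qquad 1\le i\le r,
\end{equation}
on an open set $N\subset\E\times\R^m$, where $A_i$ and $C_i^a$ are arbitrary functions on $N$. A \emph{gauge transformation} is a change of fibre coordinates $z'=\varphi([u],z)$.

We call the system \emph{trivial} if it has first integrals $I^0,\dots,I^m$ on $N$ with $\det(D_0I,\p_zI)\ne0$. Such integrals determine the fields $X_i$. Extending them off $\E$ gives fields that commute for every function $u$, so a trivial system carries no information about the equation.

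Let $\g$ be the Lie algebra with basis $e_{k,j}=\varepsilon^jw^k\p_w$, where $k,j\ge0$ and $(k,j)\ne(0,0)$. Thus
\begin{equation}\label{rel}
[e_{k,j},e_{k',j'}]=(k'-k)\,e_{k+k'-1,\,j+j'} .
\end{equation}
It is generated by $e_{0,1}$ and the $e_{k,0}$, since $[e_{0,1},e_{k+1,j}]=(k+1)e_{k,j+1}$. A prime on a sum means that $(0,0)$ is omitted.

An \emph{admissible pair} $(\la,V)$ on an open subset of $\R^m$ consists of a function $\la(z)$ and vector fields $V_{k,j}$ with three properties: only finitely many $V_{k,j}$ are nonzero, they satisfy \eqref{rel}, and $V_{k,j}\la=0$. To such a pair we attach the \emph{normal form}
\begin{equation}\label{nf}
X_i=D_i-a_iD_0-\psum_{k,j}a_{i;k,j}\,V_{k,j},\qquad a_{i;k,j}=\frac{D_0^k\p_\la^j a_i}{k!\,j!}.
\end{equation}
The substitution $\la=\la(z)$ is made after differentiation.

\begin{theorem}\label{t1}
Let \eqref{lax} be a Lax system, and put $\la=A_1+u_0$.
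\begin{itemize}
\item[(a)] Near a point where $A_i\ne a_i(\la)$ for some $i$, the system is trivial.
\item[(b)] If $A_i=a_i(\la)$ for all $i$ on an open set, then near each point of this set the system is gauge equivalent to a normal form \eqref{nf}.
\item[(c)] Every admissible pair defines a nontrivial Lax system \eqref{nf}. The gauge transformations between two normal forms are exactly the isomorphisms $z'=\varphi(z)$ of their admissible pairs.
\end{itemize}
\end{theorem}

The points covered by (a) and (b) form an open dense set. Admissible pairs do not involve $r$, so every nontrivial Lax system of \eqref{eq}, once in normal form, extends to the whole hierarchy. If $m=1$ and $d\la\neq0$, then $V=0$, in agreement with \cite{CK}.

We first check that the fields \eqref{nf} commute. For functions $f,h$ of $(\la,w)$ put $[f,h]=fh_w-hf_w$ and $f_{k,j}=\p_w^k\p_\la^jf/(k!\,j!)$. Given finitely many fields $V_{k,j}$ that annihilate $\la(z)$, set
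\begin{equation}\label{Vf}
V_f=f\,\p_w+\psum_{k,j} f_{k,j}V_{k,j}.
\end{equation}
The series $b_f=\sum' f_{k,j}e_{k,j}$ satisfy $b_{[f,h]}=f\p_wb_h-h\p_wb_f+[b_f,b_h]$, where $\p_w$ acts on the coefficients. Therefore
\begin{equation}\label{hom}
[V_f,V_h]-V_{[f,h]}=\psum_{k,j}\psum_{k',j'}f_{k,j}h_{k',j'}
\bigl([V_{k,j},V_{k',j'}]-(k'-k)V_{k+k'-1,j+j'}\bigr).
\end{equation}
So $f\mapsto V_f$ is a homomorphism if and only if the $V_{k,j}$ satisfy \eqref{rel}. Along the graph of any function $u$, with $w=x_0$, the fields \eqref{nf} read $X_i=\p_{x_i}-V_{a_i}$. Hence $[X_i,X_j]=-V_R$ with $R=L_ia_j-L_ja_i$, and this vanishes on $\E$.

Next we introduce symbols. Let $\omega_I=du_I-\sum_iu_{Ii}\,dx_i$ be the Cartan forms of $\E$, with $\omega=\omega_\varnothing$. Let $M$ be the module they span over functions on $N$, filtered by the order $|I|$. By part A of the Appendix, the \emph{symbol}
\[
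\omega_{i_1\dots i_k}\mapsto a_{i_1}(\zeta)\cdots a_{i_k}(\zeta)
\]
identifies forms of order $\le k$, modulo those of lower order, with polynomials in $\zeta$ of degree $\le rk$. The Lie derivative along $D_i$ raises the order by one and multiplies the symbol by $a_i(\zeta)$. The symbol of a function of order $\le k$ in $u$ is the symbol of the $M$-part of its differential.

We can now prove the second statement of (c). Let $z'=\varphi([u],z)$ transform the normal form of $(\la,V)$ into that of $(\la',V')$. The coefficient of $D_0$ gives $\la'\circ\varphi=\la$. With $\Delta_{k,j}=V_{k,j}\varphi-V'_{k,j}\circ\varphi$, the remaining conditions are $L_i\varphi=\sum' a_{i;k,j}\Delta_{k,j}$. For $i=1$ this is
\begin{equation}\label{uniq}
L_1\varphi=\Delta_{0,1}-\sum_{k\ge1}\frac{D_0^{k+1}u}{k!}\,\Delta_{k,0}.
\end{equation}
Suppose $\varphi$ has order $q\ge1$ and symbol $S(\zeta)$. Differentiating \eqref{uniq} in the jet variables of order $q+1$ shows that $(\zeta-\la)S(\zeta)$ is independent of $\zeta$. So $S=0$, and by descent $\varphi=\varphi(x,u,z)$.

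The coefficients of $u_1$, $u_0$ and $D_0^{k+1}u$ in \eqref{uniq} now give $\varphi_u=0$, $\varphi_{x_0}=0$ and $\Delta_{k,0}=0$. In the equation with $i=2$, the coefficient of $u_0$ gives $\Delta_{0,1}=0$. Since $e_{0,1}$ and the $e_{k,0}$ generate $\g$, all $\Delta_{k,j}$ vanish. Then $\varphi_{x_i}=0$ for all $i$, so $\varphi$ is an isomorphism of admissible pairs. The converse is obvious.

\section{Infinite-dimensional covering and first integrals}\label{s3}

In this section we prove (a), (b) and the nontriviality in (c). The plan is to integrate the given system by means of finitely many derivatives of the classical eigenfunction $w$. Put $\sigma_i=a_i(\zeta)-A_i$. This polynomial is monic of degree $i$, and $\sigma_1=\zeta-\la$.

\paragraph{The covering.}
Let $\tilde\E$ be the covering of $\E\times\R_\la$ with nonlocal variables $w^{k,j}=\p_{x_0}^k\p_\la^jw$, where $k,j\ge0$, $w^{1,0}>0$ and $w_{x_i}=a_iw_{x_0}$. It is the covering by Taylor coefficients of \cite{BKMV}, with the centre of expansion left free. It carries commuting total derivatives $D_0,\dots,D_r,D_\la$. Let $\vartheta^{k,j}$ be the Cartan form of $w^{k,j}$, and put
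\[
\eta=-\vartheta^{0,0}/w^{1,0},\qquad \eta_{k,j}=\tfrac1{j!}D_0^kD_\la^j\eta .
\]
The $\eta_{k,j}$ are related to the $\vartheta^{k,j}$ by an invertible triangular transformation. Linearizing $K_iw=0$ and using $K_iw^{1,0}=-u_{0i}w^{1,0}$, we get
\begin{equation}\label{Keta}
K_i\eta=\omega_i+u_{0i}\,\eta .
\end{equation}

Give $\eta_{k,j}$ the order $k$ and the symbol $(\zeta-\la)^{-j-1}$. By \eqref{Keta} and induction on $i$, the form $D_i\eta$ has symbol $a_i(\zeta)/(\zeta-\la)$. Applying $D_0^kD_\la^j$ shows that $D_i$ again acts on all symbols as multiplication by $a_i(\zeta)$. The operator $D_\la$ does not raise the order.

In case (b) let $\tilde N$ be the pull-back of $\tilde\E$ under the map $N\to\E\times\R_\la$ given by the function $\la$. Extend the fields $X_i$ by
\[
X_iw^{k,j}=L_iw^{k,j}+(X_i\la)\,w^{k,j+1}.
\]
They still commute, being lifts by a flat connection. Let $\tilde M$ be the module over functions on $\tilde N$ spanned by the $\omega_I$ and $\eta_{k,j}$. Its symbols of order $k$ are exactly the Laurent polynomials in $\zeta-\la$ of degree $\le rk$. In case (a) we simply put $\tilde N=N$ and $\tilde M=M$.

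Let $\Omega$ be the module of 1-forms on $\tilde N$ that annihilate $X_1,\dots,X_r$. It contains $\tilde M$, with a free quotient of rank $m+1$. The Lie derivatives along $X_i$, also written $X_i$, preserve $\Omega$ and $\tilde M$. They multiply symbols by $\sigma_i$. In case (b) we also use
\[
Y=X_1,\qquad Z=X_2-(2\la-u_0)X_1 .
\]
These fields multiply symbols by $\zeta-\la$ and $(\zeta-\la)^2$.

\begin{lemma}\label{l1}
Let $U$ be $X_1$ or, in case (b), $Z$. A finitely generated $U$-invariant submodule of $\tilde M$ or of $\Lambda^2\tilde M$ is zero.
\end{lemma}

\begin{proof}
Let all generators have order $\le k$. Then so do their images under $U$. Hence the symbols of order $k$ of the generators are annihilated by the symbol $\sigma_U$ of $U$, and so they vanish. Now descend on $k$.

For $\Lambda^2\tilde M$ use the total order. The symbols are then Laurent polynomials in $\zeta-\la$ and $\zeta'-\la$, with powers of variables $\tau,\tau'$ recording the orders of the two factors. The field $U$ multiplies them by $\tau\sigma_U(\zeta)+\tau'\sigma_U(\zeta')$, which is not a zero divisor.
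\end{proof}

\begin{lemma}\label{l2}
Suppose that $\Omega=T\oplus\tilde M$, where $T$ is invariant under all $X_i$. Then $T$ is locally spanned by the differentials of $m+1$ first integrals, and every first integral on $\tilde N$ is a function of these.
\end{lemma}

\begin{proof}
Let $\rho^0,\dots,\rho^m$ be a basis of $T$. The contractions of $d\rho^a$ with the $X_i$ lie in $T$. Hence $d\rho^a\equiv\beta^a$ modulo the algebraic ideal generated by $T$, with $\beta^a\in\Lambda^2\tilde M$. If $X_1\rho^a=\sum B^a_b\rho^b$, then applying $d$ gives $X_1\beta^a=\sum B^a_b\beta^b$. By Lemma \ref{l1}, $\beta^a=0$. The forms $\rho^a$ involve finitely many coordinates, so the Frobenius theorem applies.

If $f$ is a first integral, the $\tilde M$-component of $df\in\Omega$ is annihilated by $X_1$. It vanishes by Lemma \ref{l1}, so $df\in T$.
\end{proof}

\paragraph{Reduction of order.}
Let $\rho$ be the column formed by $dx_0+\sum A_idx_i$ and $dz^a-\sum C_i^adx_i$. Write $X_i\rho=B_i\rho+\kappa_i$, where $B_i$ is a matrix of functions on $N$ and $\kappa_i$ is a column with entries in $M$. Since the $X_i$ commute, the operators $\nabla_i=X_i-B_i$ commute, and
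\begin{equation}\label{cocycle}
\nabla_i\kappa_j=\nabla_j\kappa_i .
\end{equation}
Replacing $\rho$ by $\rho-\gamma$, with entries of $\gamma$ in $\tilde M$, keeps $B_i$ and replaces $\kappa_i$ by $\kappa_i-\nabla_i\gamma$. Lemma \ref{l2} applies as soon as all $\kappa_i$ are zero.

Suppose the $\kappa_i$ have order $\le k$ and symbols $S_i$. By \eqref{cocycle}, $\sigma_1S_i=\sigma_iS_1$. Therefore
\begin{equation}\label{P}
S_i=\sigma_iP,\qquad P=\frac{S_1}{\zeta-\la},\qquad \deg P\le r(k-1).
\end{equation}
The bound on the degree comes from the case $i=r$.

In case (a) we have $\sigma_i(\la)\ne0$ for some $i$, so $P$ is a polynomial. If $k\ge1$, then $P$ is the symbol of some $\gamma$ of order $k-1$, and we lower the order of all $\kappa_i$. If $k=0$, then $P=0$. Thus we reach $\kappa_i=0$. Lemma \ref{l2} gives first integrals on $N$ that are independent modulo $M$ and $dx_1,\dots,dx_r$. This proves (a).

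\paragraph{The function $\la$ is a first integral.}
From now on we are in case (b). Put $\nu=Y\la$ and $g=Yu_0$. The $D_0$-component of $[X_1,X_i]=0$ gives $X_i\la=\nu\,\p_\la a_i$. In particular $Z\la=0$, and hence $Zw=0$. Also $[Y,Z]=(g-2\nu)Y$.

Suppose $\nu\ne0$ on an open set. If $Zf=0$, the commutator formula gives $Z(Yf/Y\la)=0$. So all functions $f_j=(\nu^{-1}Y)^jw$ are annihilated by $Z$. By induction, $f_j-w^{0,j}$ depends only on the point of $N$ and on the $w^{k,j'}$ with $j'<j$. Hence the $df_j$ are linearly independent.

On the other hand, the quotient of all 1-forms by $\tilde M$ has finite rank. So for some $j$, on a smaller open set, $df_0,\dots,df_{j-1}$ are independent modulo $\tilde M$ and
\[
\theta=df_j-\sum_{i<j}c_i\,df_i\in\tilde M .
\]
Then $Z\theta=-\sum(Zc_i)\,df_i$ lies in $\tilde M$, which forces $Zc_i=0$ and $Z\theta=0$. Lemma \ref{l1} gives $\theta=0$, a contradiction. Thus $X_i\la=0$ and $X_iw=0$ for all $i$.

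\paragraph{First integrals in case (b).}
Now $P$ in \eqref{P} may have a pole at $\zeta=\la$. For $k\ge1$ it is still the symbol of some $\gamma$ of order $k-1$, with entries in $\tilde M$. We can therefore lower the order to $k=0$. By \eqref{Keta}, the coefficients of $\gamma$ and $\kappa_i$ in the basis $\omega_I,\eta_{k,j}$ remain functions on $N$ throughout. Part B of the Appendix shows that the remainder of order zero vanishes. So Lemma \ref{l2} applies.

The module $T$ contains $dw$, which is not a combination of forms on $N$. Hence there cannot be $m+1$ independent first integrals on $N$. This is the nontriviality in (c).

\paragraph{Construction of the gauge.}
Let $\iota:N\to\tilde N$ be the section $w=x_0$, $w^{1,0}=1$, with all other $w^{k,j}$ zero. Near the image of the given point, complete $w$ to a full set of first integrals $w,I^1,\dots,I^m$. The fields $X_i$ annihilate $w$ and their coefficients do not contain it. So we may freeze $w$ in the $I^a$ and assume $\p I^a/\p w=0$. Then $\la$ is a function of $I^1,\dots,I^m$.

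Let $Q$ be the space with coordinates $(w,I)$. Put $\hat z=I\circ\iota$ and $\Phi=(x_0,\hat z):N\to Q$. Each $\iota^*\vartheta^{k,j}$ is a combination of $dx_1,\dots,dx_r$, so
\begin{equation}\label{iota}
\iota^*\tilde M\subset M+\langle dx_1,\dots,dx_r\rangle .
\end{equation}
It follows that $\iota^*T$ is a complement to the right-hand side. Hence $\p\hat z/\p z$ is invertible, and $\hat z$ defines a gauge transformation.

For any $f(\la,w)$, the field
\[
E_f=\sum_{k,j} D_0^kD_\la^j\bigl(f(\la,w)\bigr)\,\frac{\p}{\p w^{k,j}}
\]
is a symmetry of $\tilde\E$, because $f(\la,w)$ is again an eigenfunction. It commutes with the $X_i$ on $\tilde N$ and preserves $\tilde M$. Moreover $[E_f,E_h]=E_{[f,h]}$. So $E_f$ maps first integrals to first integrals and descends to a field $V_f$ on $Q$. These fields satisfy $V_fw=f$, $V_f\la=0$, $V_1=\p_w$ and $[V_f,V_h]=V_{[f,h]}$. Restricting $E_fI^a$ to the section gives
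\[
(V_fI^a)\circ\Phi=\psum_{k,j} f_{k,j}(\la,x_0)\;k!\,j!\,\frac{\p I^a}{\p w^{k,j}}\circ\iota .
\]
The sum is finite and the Taylor coefficients of $f$ at a point are arbitrary. Hence each $k!\,j!\,(\p I^a/\p w^{k,j})\circ\iota$ has the form $V^a_{k,j}\circ\Phi$, and $V_f$ has the form \eqref{Vf}. The identity $[\p_w,V_f]=V_{f_w}$ shows that the $V_{k,j}$ do not depend on $w$. By \eqref{hom}, the pair $(\la,V)$ is admissible.

Finally, for $(k,j)\ne(0,0)$ the function $w^{k,j}\circ\iota$ is constant, and $(X_iw^{k,j})\circ\iota=k!\,j!\,a_{i;k,j}$. So $X_iI^a=0$ yields
\[
X_i\hat z^a=-\psum_{k,j} a_{i;k,j}V^a_{k,j}(\hat z).
\]
This is \eqref{nf}, and Theorem \ref{t1} is proved.

\section{Nonlinear Lax representations for the hierarchy}\label{s4}

Consider scalar systems with any number $l\ge0$ of auxiliary variables $s=(s_1,\dots,s_l)$:
\begin{equation}\label{HJ}
v_{x_i}=F_i([u],s,v,p_0,p),\qquad p_0=v_{x_0},\quad p_b=v_{s_b},\quad 1\le i\le r.
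\end{equation}
Put $s_0=x_0$. The contact field with Hamiltonian $h$ is
\[
W_h=\sum_{b=0}^l h_{p_b}\p_{s_b}+\Bigl(\sum_{b=0}^l p_bh_{p_b}-h\Bigr)\p_v-\sum_{b=0}^l(h_{s_b}+p_bh_v)\p_{p_b}.
\]
On $\E$ we read $\p_{s_0}$ as $D_0$. The characteristic fields of \eqref{HJ} are $X_i=D_i-W_{F_i}$.

The system is compatible on $\E$ when $X_iF_j=D_jF_i+F_{i,v}F_j$. In that case the $X_i$ commute and form a Lax system with $z=(s,v,p_0,p)$. We call \eqref{HJ} nontrivial if this Lax system is not trivial on any open set. The Wahlquist--Estabrook form
\[
\alpha=dv-\sum_{b=0}^lp_b\,ds_b-\sum_{i=1}^r F_i\,dx_i
\]
lies in $\Omega$, and compatibility gives $X_i\alpha\equiv F_{i,v}\alpha$ modulo $M$.

A \emph{contact equivalence} is a gauge transformation of the characteristic fields that preserves $\alpha$ up to a factor, modulo $M$. For each solution $u$ it is a contact transformation, fixing $x_0,\dots,x_r$, between the two first-order systems.

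\begin{theorem}\label{t2}
Near each point of an open dense set, a nontrivial compatible system \eqref{HJ} is contact equivalent to a quasilinear system
\begin{equation}\label{ql}
v_{x_i}=a_i\,v_{x_0}+\psum_{k,j}a_{i;k,j}\Bigl(\sum_{b=1}^lS^b_{k,j}\,v_{s_b}-U_{k,j}\Bigr),
\end{equation}
where $\la(s,v)$ and the fields $\sum_bS^b_{k,j}\p_{s_b}+U_{k,j}\p_v$ form an admissible pair on the space of $(s,v)$. Conversely, every such pair gives a nontrivial compatible system.
\end{theorem}

\begin{proof}
System \eqref{ql} says that the graph of $v$ is tangent to the fields \eqref{nf} with $z=(s,v)$, so it is compatible. Its characteristic fields are again in normal form, because the contact lifts of the fields \eqref{Vf} still give a homomorphism. This proves the converse. For the direct statement we may assume case (b) of Theorem \ref{t1}, and we keep the notation of section \ref{s3}.

\emph{Step 1: a contact structure on $Q$.}
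Let $\tilde\alpha$ be the $T$-component of $\alpha$. Then $X_i\tilde\alpha=F_{i,v}\tilde\alpha$, so $\tilde\alpha$ is proportional to a form $\alpha_Q$ on $Q$. The fields $E_f$ preserve $\alpha$, $T$ and $\tilde M$. Hence the $V_f$ preserve $\alpha_Q$ up to a factor, and we can take $\alpha_Q$ independent of $w$.

By \eqref{iota}, $\Phi^*\alpha_Q$ is a nonzero multiple of $\alpha$ modulo the differential ideal generated by $M$ and $dx_1,\dots,dx_r$. So $\alpha_Q$ is a contact form, and its restriction to $w=\mathrm{const}$ has Pfaff class $2l+1$. By the Darboux theorem, after rescaling $\alpha_Q$ and changing the coordinates $\hat z$, which we rename $(s,v,p_0,p)$,
\[
\alpha_Q=\beta-p_0\,dw,\qquad \beta=dv-\sum_{b=1}^lp_b\,ds_b .
\]
Now $V_f=W_{h_f}$ with $s_0=w$ and
\[
h_f=\sum_{k,j}f_{k,j}H_{k,j},\qquad H_{0,0}=p_0,\qquad H_{k,j}=-\beta(V_{k,j}).
\]
Thus the normal form consists of the characteristic fields of the system
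\begin{equation}\label{H}
v_{x_i}=a_ip_0+\psum_{k,j} a_{i;k,j}H_{k,j}.
\end{equation}
The Wahlquist--Estabrook forms of \eqref{HJ} and \eqref{H} are proportional modulo $M$ and the $dx_i$. Both annihilate the $X_i$, so they are proportional modulo $M$. Hence the two systems are contact equivalent.

\emph{Step 2: dependence on $p_0$.}
The identity $\p h_f/\p p_0=V_fw=f$ gives
\[
\p_{p_0}H_{k,j}+j\,\la_{p_0}H_{k,j-1}=0,\qquad (k,j)\ne(0,0).
\]
For large $j$ we have $H_{0,j}=0$. If $\la_{p_0}\ne0$ on an open set, descent on $j$ gives $p_0=H_{0,0}=0$ there, which is absurd. So $\la$ and the $H_{k,j}$ with $(k,j)\ne(0,0)$ are functions of $(s,v,p)$. For $l=0$ the proof is complete.

\emph{Step 3: invariants become parameters.}
We use two standard facts. First, a nonconstant function on a contact manifold of dimension $\ge3$ can be taken as the first Darboux coordinate near a generic point, smoothly in any parameters. Second, a contact transformation of some of the variables, depending on the remaining $s_b$ as parameters, extends to all the variables by an affine change of the remaining $p_b$.

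Say that \emph{stage $q$} is reached if $\la$ is a function of $s_1,\dots,s_q$ and no $H_{k,j}$ depends on $p_1,\dots,p_q$. If $\la$ is constant, we are at stage $0$. Otherwise we arrange $\la=s_1$, and $V_fs_1=\p h_f/\p p_1=0$ puts us at stage $1$.

At stage $q$, let $C$ be the contact manifold with coordinates $v$ and $s_b,p_b$ for $b>q$. The formula for $W_h$ shows that the $V_{k,j}$ project to the contact fields on $C$ with Hamiltonians $H_{k,j}$. We get an action of $\g$ on $C$ that depends on the parameters $s_1,\dots,s_q$.

If $q=l$, the $H_{k,j}$ are functions of $(s,v)$ and we are done. If $q<l$ and the action is not locally transitive, then near a generic point it has an invariant that is nonconstant on $C$. Taking this invariant as $s_{q+1}$, we reach stage $q+1$. It remains to treat a locally transitive action.

\emph{Step 4: an invariant Legendrian foliation.}
Grade $\g$ by $\deg e_{k,j}=k-1+2j$. The only basis element of degree $0$ is $e_{1,0}$, and it acts diagonally. All the others have positive degree. The action factors through the quotient $\mathfrak h$ of $\g$ by the elements of sufficiently large degree. Ordering the basis by decreasing degree gives a complete flag of ideals $\mathfrak h_1\subset\mathfrak h_2\subset\dots\subset\mathfrak h$.

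At a point $c\in C$, let $\chi\in\mathfrak h^*$ be the value of the contact form on the fields of the action. Evaluation at $c$ maps $\ker\chi$ onto the contact hyperplane. The symplectic form of that hyperplane pulls back to $B(\mathsf x,\mathsf y)=\chi([\mathsf x,\mathsf y])$. So the radical of $B$ on $\ker\chi$ is the isotropy algebra of $c$.

Let $\mathfrak k_i$ be the radical of $B$ on $\mathfrak h_i\cap\ker\chi$, and put $\mathfrak k=\sum\mathfrak k_i$. For any skew form, the sum of the radicals of its restrictions to a complete flag is a maximal isotropic subspace (\cite{Ver}, \cite[1.12.3]{Dix}). Hence $\mathfrak k$ contains the isotropy algebra and maps onto a Legendrian subspace.

We claim that $\mathfrak k$ is a subalgebra. Let $\mathsf x\in\mathfrak k_i$ and $\mathsf y\in\mathfrak k_j$ with $i\le j$, and let $\mathsf z\in\mathfrak h_i\cap\ker\chi$. The three brackets $[\mathsf x,\mathsf y]$, $[\mathsf x,\mathsf z]$, $[\mathsf y,\mathsf z]$ lie in $\mathfrak h_i\cap\ker\chi$. Therefore
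\[
B([\mathsf x,\mathsf y],\mathsf z)=B([\mathsf x,\mathsf z],\mathsf y)+B(\mathsf x,[\mathsf y,\mathsf z])=0,
\]
that is, $[\mathsf x,\mathsf y]\in\mathfrak k_i$.

The construction depends only on $\ker\chi$ and on the flag of ideals, so it defines an invariant Legendrian distribution on $C$. This distribution is integrable, because $\mathfrak k$ is a subalgebra containing the isotropy algebra. It is smooth in the parameters on the open dense set where the relevant ranks are locally constant.

Choose Darboux coordinates in which its leaves are $s=\mathrm{const}$, $v=\mathrm{const}$. The fields of the action then become lifts of vector fields on the space of $(s,v)$. So the $H_{k,j}$ are affine in $p$, and \eqref{H} becomes \eqref{ql}.
\end{proof}

By Theorem \ref{t1}(c), a contact equivalence between two systems \eqref{H} does not depend on $[u]$. It preserves $\la$ and multiplies all $H_{k,j}$ by a common factor. We use this to examine the case $l=1$, which is the setting of \cite{M20}.

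\paragraph{The Lax representation of \cite{M20}.}
By Taylor's formula, system \eqref{morozov} and its version for the hierarchy are
\[
v_{x_i}=a_i\bigl(s+\mathrm e^{-v_s}\bigr)\,v_{x_0}.
\]
(In the formula for the hierarchy in \cite{M20}, we read the first equation as in \eqref{morozov}.) The transformation
\[
\hat s=s+\mathrm e^{-v_s},\qquad \hat v=v+(1+v_s)\,\mathrm e^{-v_s},\qquad \hat v_{\hat s}=v_s,\qquad \hat v_{x_i}=v_{x_i}
\]
satisfies $d\hat v-v_s\,d\hat s=dv-v_s\,ds$. It is therefore a contact transformation, and it gives the classical system $\hat v_{x_i}=a_i(\hat s)\,\hat v_{x_0}$.

\paragraph{Nonconstant $\la$.}
Near a generic point there are exactly five contact classes with $l=1$ and nonconstant $\la$. With $\la=s$, they are the classical system and
\begin{equation}\label{five}
v_{x_i}=a_iv_{x_0}+(k-1)\,v\,D_0a_i+D_0^k\p_\la^ja_i,\qquad (k,j)\in\{(1,0),(0,1),(2,0),(3,0)\}.
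\end{equation}

Indeed, Step 3 gives $\la=s$ and an action by fields $U_{k,j}(s,v)\p_v$. Let $\mathfrak n\subset\g$ be the span of the basis elements of positive degree. By \eqref{rel}, $[\mathfrak n,\mathfrak n]$ is spanned by all of them except $e_{0,1}$, $e_{2,0}$ and $e_{3,0}$. If $\mathfrak n$ acts by zero, then $V_{1,0}$ is zero or can be straightened. This gives the first two classes.

Otherwise, straighten a nonzero $V_{k,j}$ of the highest degree to $\p_v$. It commutes with the action of $\mathfrak n$. So $\mathfrak n$ acts by fields $c(s)\p_v$, and $[\mathfrak n,\mathfrak n]$ acts by zero. The relation $[V_{1,0},V_{k,j}]=(k-1)V_{k,j}$ forces $\p_vU_{1,0}=1-k$ whenever $V_{k,j}\ne0$ and $e_{k,j}\in\mathfrak n$. Hence exactly one of $V_{0,1}$, $V_{2,0}$, $V_{3,0}$ is nonzero. A shift and a scaling of $v$ give \eqref{five}.

The five systems are inequivalent because they differ in which $H_{k,j}$ vanish. The four systems \eqref{five} are solved by $\ln w_x$, $w_\la/w_x$, $w_{xx}/w_x$ and the Schwarzian derivative of $w$ in $x$. The first of them is the logarithmic form of the deformation in \cite{Bog}.

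\paragraph{Constant $\la$.}
Here a further parameter can occur. For a constant $c$, take
\[
V_{1,0}=\p_s,\qquad V_{0,1}=-\mathrm e^{-s}\p_v,\qquad V_{2,0}=-2c\,\mathrm e^{s}\p_v,\qquad V_{3,0}=-6\,\mathrm e^{2s}\p_v,
\]
with all other $V_{k,j}$ zero. These fields satisfy \eqref{rel}, and we obtain the Lax representation
\[
v_{x_i}=a_iv_{x_0}+(D_0a_i)\,v_s+\mathrm e^{-s}\p_\la a_i+c\,\mathrm e^{s}D_0^2a_i+\mathrm e^{2s}D_0^3a_i
\]
of the hierarchy. For equation \eqref{eq} it reads
\[
\left\{\begin{array}{rcl}
v_t&=&(\la^2-\la u_x-u_y)v_x-(\la u_{xx}+u_{xy})v_s+(2\la-u_x)\,\mathrm e^{-s}\\
&&{}-c\,\mathrm e^{s}(\la u_{xxx}+u_{xxy})-\mathrm e^{2s}(\la u_{xxxx}+u_{xxxy}),\\[2pt]
v_y&=&(\la-u_x)v_x-u_{xx}v_s+\mathrm e^{-s}-c\,\mathrm e^{s}u_{xxx}-\mathrm e^{2s}u_{xxxx}.
\end{array}\right.
\]
Both $\la$ and $H_{2,0}^3/(H_{0,1}H_{3,0}^2)=2c^3/9$ are contact invariants. So different pairs $(\la,c)$ give inequivalent systems, and none of them is equivalent to \eqref{classical} or \eqref{morozov}.

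\section*{Appendix}

\paragraph{A. Symbols of the hierarchy.}
The principal symbols of the $G_{ij}$ are the $2\times2$ minors of the matrix with columns $(\xi_i,\ \xi_{i+1}+u_i\xi_0)^{\mathsf T}$, $0\le i<r$. Triangular changes of the variables and of the columns turn it into the Hankel matrix. So the minors generate the ideal of the rational normal curve $\xi_i=a_i(\zeta)\xi_0$. The degree $k$ part of the quotient ring is the space of polynomials in $\zeta$ of degree $\le rk$.

By the Eagon--Northcott resolution \cite[A2.6]{Eis}, the syzygies of these minors are generated by the expansions of the $3\times3$ determinants with a repeated row. The Jacobi identity for $K_i,K_j,K_k$, split by powers of $\la$, gives
\[
\sum_{\mathrm{cyc}}D_kG_{ij}=0,\qquad \sum_{\mathrm{cyc}}(D_{k+1}+u_kD_0-u_{0k})\,G_{ij}=0 .
\]
Thus every generating syzygy lifts to an identity among the equations. There are no further integrability conditions, so \eqref{hier} is formally integrable \cite{Sei}. Hence the Cartan forms of order $k$ on $\E$, modulo lower order, are described by the degree $k$ part of the quotient ring. For $r=2$ there is a single equation, and this is immediate.

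\paragraph{B. The remainder of order zero.}
We are in case (b), with $X_i\la=0$ and $\kappa_i$ of order $0$. We must show that $P=0$ in \eqref{P}. Since $\deg P\le-r\le-2$, we can write $P=\sum_{j=0}^JP_j(\zeta-\la)^{-j-2}$, where the $P_j$ are columns of functions on $N$.

Put $\eta_j=\eta_{0,j}$ and $\eta_{-1}=\omega$. Put also $\nabla_Y=\nabla_1$, $\nabla_Z=\nabla_2-(2\la-u_0)\nabla_1$, and define $\kappa_Y,\kappa_Z$ in the same way. A form of order $0$ is determined by its symbol, so
\[
\kappa_Y=\sum_jP_j\,\eta_j,\qquad \kappa_Z=\sum_jP_j\,\eta_{j-1}.
\]
From $Y(2\la-u_0)=-g$ and \eqref{cocycle} we get
\begin{equation}\label{YZ}
[\nabla_Y,\nabla_Z]=g\nabla_Y,\qquad \nabla_Y\kappa_Z-\nabla_Z\kappa_Y=g\,\kappa_Y .
\end{equation}

Applying $D_\la^j/j!$ to \eqref{Keta} gives $K_i\eta_j=D_i\eta_{j-1}+u_{0i}\eta_j$ for $j\ge0$. On these forms $Z$ acts as $K_1-a_1K_0$ and $Y$ acts as $D_1-a_1D_0$. Hence $Z\eta_j=Y\eta_{j-1}+g\eta_j$. When we substitute this into \eqref{YZ}, the terms $Y\eta_{j-1}$ cancel. What remains is
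\begin{equation}\label{chain}
\nabla_YP_{j+1}=(\nabla_Z+2g)P_j,\qquad -1\le j\le J,\qquad P_{-1}=P_{J+1}=0 .
\end{equation}

Put $P_j^{(k)}=\nabla_Y^kP_j$ and $g_k=Y^kg$. Apply $\nabla_Y^k$ to \eqref{chain} and use the first relation in \eqref{YZ}. This gives
\begin{equation}\label{high}
P_{j+1}^{(k+1)}=\nabla_ZP_j^{(k)}+2g_kP_j+\sum_{i<k}c_{k,i}\,g_iP_j^{(k-i)}
\end{equation}
with numerical constants $c_{k,i}$.

Let $n_0$ bound the orders of $\la$, of the $P_j$, and of the coefficients of $X_i$ and $B_i$. Since $Y\la=0$, the function $g_k=L_1^{k+1}u_0$ has order $\le\max(k+2,n_0)$. For large $k$ its symbol of order $k+2$ is $(\zeta-\la)^{k+1}$. Also $P_0^{(k)}=0$ for $k\ge1$. Induction on $j$ in \eqref{high} shows that $P_j^{(k)}$ has order $\le\max(k+1,n_0+j)$ for all $k$.

Fix a large $k$, and let $R_j$ be the symbol of order $k+j+1$ of $P_j^{(k+j)}$. The last sum in \eqref{high} has lower order and does not contribute. So
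\[
R_0=0,\qquad R_{j+1}=(\zeta-\la)^2R_j+2P_j(\zeta-\la)^{k+j+1}.
\]
Since $P_{J+1}=0$, we obtain
\[
0=R_{J+1}=2\sum_{j=0}^JP_j\,(\zeta-\la)^{k+2J+1-j}.
\]
The exponents are distinct, so all $P_j$ vanish. Hence $P=0$ and $\kappa_i=0$ for all $i$.

\end{document}
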